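\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[Periodic solutions of an SIS model]
{A short construction of time-periodic solutions of an SIS epidemic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Li, Song, Zhang and Zhou: the
diffusive SIS model with standard incidence on an interval can have
positive nonstationary periodic solutions, although its rates are
independent of time and satisfy $\beta(x)>\gamma(x)>0$. We fix the period
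in advance and build the rates, by explicit formulas, from a polynomial of
degree six with two free coefficients. One energy identity controls every
temporal Fourier mode of the linearized system, and Brouwer's theorem in a
disk selects the two coefficients. The proof uses no spectral perturbation
theory, no center manifold and no Hopf bifurcation theorem.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about reaction--diffusion models of infectious diseases is
whether movement through a heterogeneous habitat can, by itself, sustain
oscillations. The susceptible--infected--susceptible (SIS) model is a
natural test case, because without spatial structure it reduces to the
logistic equation.

On an interval of length $\ell>0$, the SIS model of Allen, Bolker, Lou and
Nevai \cite{Allen} reads
\begin{equation}\label{eq:model}
\begin{cases}
S_t=d_SS_{xx}-\beta(x)\dfrac{SI}{S+I}+\gamma(x)I,&0<x<\ell,\\[8pt]
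I_t=d_II_{xx}+\beta(x)\dfrac{SI}{S+I}-\gamma(x)I,&0<x<\ell,\\[8pt]
S_x=I_x=0,&x=0,\ell.
\end{cases}
\end{equation}
The susceptible density $S$ and the infected density $I$ diffuse at rates
$d_S,d_I>0$. Transmission occurs at rate $\beta>0$ and recovery at rate
$\gamma>0$. The mass $M=\int_0^\ell(S+I)\,dx$ does not change in time. By an
\emph{endemic equilibrium} we mean a stationary solution with $S,I>0$ on
$[0,\ell]$.

If $\int_0^\ell(\beta-\gamma)\,dx>0$, there is exactly one endemic
equilibrium of each mass \cite{Allen}. Peng and Liu \cite{PengLiu} showed
that it is globally attracting when $d_S=d_I$ or when $\beta/\gamma$ is
constant. Rates that are themselves periodic in time were treated by Peng
and Zhao \cite{PengZhao}. Further stability criteria, including global
stability for $\beta>2\gamma$, are reviewed in \cite{LSZZ}, where the
question of periodic solutions of \eqref{eq:model} is attributed to Bai, Du,
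Li and Zhou. Li, Song, Zhang and Zhou answered that question as follows.

\begin{theorem}[{\cite[Theorem 1.1]{LSZZ}}]\label{thm:main}
Let $\ell>0$ and $d_S>0$. One can choose $d_I>d_S$ and
$\beta,\gamma\in C^\infty([0,\ell])$, with
\[
\beta(x)>\gamma(x)>0,\qquad x\in[0,\ell],
\]
so that the following holds for every $M>0$. System \eqref{eq:model} has
exactly one endemic equilibrium of mass $M$, and it has a strictly positive
classical solution of mass $M$ that is periodic and nonconstant in time.
\end{theorem}

Our purpose is to give a simpler proof. The argument in \cite{LSZZ} first
produces an unstable eigenvalue through three successive limits, one of
which rests on a uniform spectral gap for a singular Schr\"odinger operator.
It then deforms the rates into a stable regime, and concludes by means of
analytic spectral projections, a center manifold and a generalized Hopf
theorem. We instead prescribe the period and solve directly for the periodic
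solution and two parameters in the rates. The tools are Schauder theory for
the heat equation, the Fredholm alternative, and the fixed point theorems of
Banach and Brouwer.

The following picture motivates the proof. Take $d_S=1$, put $w=S+d_II$, and
let $h$ be the equilibrium profile of $(d_I-1)I$ when $w=1$. We arrange that
$(d_I-1)I$ stays close to $h(x)w(t,0)$. The sum of the two equations then
becomes, approximately, the linear equation
\[
w_t-w_{xx}=h(x)\,w_t(t,0).
\]
That this equation has a solution of frequency $1$ is a \emph{linear}
condition on $1-h$. On a half-line it is met by the multiples of
$1+x^2/2!+x^4/4!+x^6/6!$, and these admit no higher frequency.

Several ideas come from \cite{LSZZ}. These are to prescribe the equilibrium
and solve for the rates, to use a concave polynomial profile that is rounded
off where it almost vanishes, and to reduce the infected component to a
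single direction. Appendix~A of \cite{LSZZ}, which does not achieve
$\beta>\gamma$, also prescribes an eigenvalue through a linear condition.
Oscillation of a heat equation under feedback from one point is familiar
from the thermostat model of Guidotti and Merino \cite{GM}. Our nonlinear
step is a Lyapunov--Schmidt reduction. It divides by the amplitude as
Crandall and Rabinowitz do \cite{CR}, and replaces transversality by a
topological argument in the spirit of Alexander and Yorke \cite{AY}. The
savings come from the sextic family, which is already at the onset of
oscillation, and from Lemma~\ref{lem:follow}, where monotonicity of $h$
replaces the spectral gap. We do not reprove the general bifurcation theorem
or the patch results of \cite{LSZZ}.

Section~\ref{sec:periodic} shows that a family of equilibria with two linear
properties yields a periodic solution. Section~\ref{sec:construction}
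constructs such a family and proves Theorem~\ref{thm:main}.

\section{From a critical family of equilibria to periodic solutions}
\label{sec:periodic}

Until the final rescaling, we consider \eqref{eq:model} with $d_S=1$,
$d_I=q>1$ and $\ell=L$. We describe the rates by two functions
$h,k\in C^\infty([0,L])$, setting
\begin{equation}\label{eq:rates}
\beta=q(q-1)\frac{k(1-h)^2}{h^3},\qquad
\gamma=\beta-q\,\frac{k(1-h)-hh''}{h^2}.
\end{equation}
The pair $(h,k)$ is \emph{admissible} if
\[
0<h<1-\frac1q,\qquad h'(0)=h'(L)=0,\qquad k>0,\qquad \beta>\gamma>0.
\]

For an integer $n\ge1$, consider the following linear problem for
$\phi,\psi\in C^2([0,L];\C)$ and a constant $\zeta\in\C$:
\begin{equation}\label{eq:mode}
\begin{cases}
in(\phi-h\psi-\zeta)=\phi'',\\[2pt]
inq^{-1}h^2\psi=(h^2\psi')'+k(\phi-\psi),\\[2pt]
\phi'=\psi'=0\quad\text{at }x=0,L.
\end{cases}
\end{equation}
It describes the $n$th temporal Fourier mode of the linearized system, with
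an auxiliary forcing $\zeta$. A solution is \emph{nontrivial} if
$(\phi,\psi,\zeta)\ne(0,0,0)$.

Let $D=\{z\in\C:|z|\le\frac12\}$, and fix $L$ and $q$. A \emph{critical
family} consists of admissible pairs $(h_z,k_z)$ and numbers $c_z>0$,
depending continuously on $z\in D$ (the functions in the $C^2$ norm), such
that for each $z\in D$ every nontrivial solution of \eqref{eq:mode}
satisfies
\begin{align}
|c_z\zeta-z\psi(0)|&<\tfrac14|\psi(0)| &&\text{if }n=1,\label{eq:first}\\
\zeta&\ne0 &&\text{if }n\ge2.\label{eq:higher}
\end{align}
We usually omit the subscript $z$ on functions.

\begin{theorem}\label{thm:periodic}
Every critical family contains a pair for which \eqref{eq:model}, with the
rates \eqref{eq:rates}, has a strictly positive classical solution of
minimal period $2\pi$.
\end{theorem}

\subsection{A change of variables and the endemic equilibria}

Let $(h,k)$ be admissible. Introduce new unknowns $w,W$ by
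\begin{equation}\label{eq:variables}
I=\frac{hW}{q-1},\qquad S=w-qI,\qquad\text{so that}\quad S+I=w-hW.
\end{equation}

\begin{lemma}\label{lem:variables}
For $S,I>0$, system \eqref{eq:model} is equivalent to
\begin{equation}\label{eq:wW}
\begin{cases}
(w-hW)_t=w_{xx},\\[2pt]
q^{-1}h^2W_t=(h^2W_x)_x+k\,\dfrac{(1-h)W}{w-hW}\,(w-W),
\end{cases}
\end{equation}
with Neumann conditions for $w$ and $W$. The endemic equilibria are given by
$w=W=\mathrm{const}>0$. In particular, there is exactly one of each mass
$M>0$.
\end{lemma}

\begin{proof}
The boundary conditions correspond because $h'(0)=h'(L)=0$. The first
equation is the sum of the equations in \eqref{eq:model}. Write the reaction
term in the equation for $I$ as $I(\beta-\gamma-\beta I/(S+I))$, and
multiply that equation by $(q-1)h/q$. Since $h(hW)_{xx}=(h^2W_x)_x+hh''W$,
formula \eqref{eq:rates} turns it into
\[
q^{-1}h^2W_t=(h^2W_x)_x+k(1-h)W-\frac{k(1-h)^2W^2}{w-hW},
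\]
which is the second equation.

Positive constants $w=W$ solve \eqref{eq:wW}, and they give $S,I>0$ because
$0<h<1-1/q$. Conversely, at an endemic equilibrium $w''=0$, so $w$ is
constant. Then $(h^2W')'=\tilde k(W-w)$ with a function $\tilde k>0$.
Multiplying by $W-w$ and integrating gives $W=w$.
\end{proof}

\subsection{The linearized periodic problem}

Fix $\alpha\in(0,1)$. Let $Y$ be the space of real functions in the
parabolic H\"older space $C^{\alpha/2,\alpha}(\R\times[0,L])$ that are
$2\pi$-periodic in $t$. Let $X$ be the corresponding subspace of
$C^{1+\alpha/2,2+\alpha}$, with Neumann conditions at $x=0,L$. We use the
standard fact that
\begin{equation}\label{eq:schauder}
\kappa\partial_t-\partial_x^2+1:X\to Y
\quad\text{is an isomorphism for each }\kappa>0.
\end{equation}
It follows by even reflection in $x$ from the same statement for the
H\"older spaces on $\R^2$; see \cite[Chapter 8]{Krylov}.

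Write $v_n=\frac1{2\pi}\int_0^{2\pi}v\,e^{-int}\,dt$ for temporal Fourier
coefficients, and put
\[
V=\operatorname{span}_{\R}\{1,\cos t,\sin t\},\qquad
\Pi v=\sum_{|n|\le1}v_n(0)e^{int}\in V\quad(v\in X).
\]
Define $A_z:X^2\times V\to Y^2\times V$ by
\[
A_z\begin{pmatrix}u\\ v\\ \xi\end{pmatrix}=
\begin{pmatrix}
(u-hv)_t-u_{xx}-\xi\\[2pt]
q^{-1}v_t-h^{-2}\bigl[(h^2v_x)_x+k(u-v)\bigr]\\[2pt]
\Pi v
\end{pmatrix}.
\]

\begin{lemma}\label{lem:iso}
For a critical family, each $A_z$ is an isomorphism, and $A_z^{-1}$ is
continuous in $z\in D$ in operator norm.
\end{lemma}

\begin{proof}
By \eqref{eq:schauder}, the triangular operator
\[
(u,v,\xi)\mapsto
\bigl(u_t-u_{xx}+u-hv_t,\ \ q^{-1}v_t-v_{xx}+v,\ \ \xi\bigr)
\]
is an isomorphism. Its difference from $A_z$ involves only $u$, $v$, $v_x$
and terms of finite rank, and is therefore compact. By the Fredholm
alternative, $A_z$ is an isomorphism if it is injective.

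Suppose that $A_z(u,v,\xi)=0$. For $n\ge1$, the triple
$(u_n,v_n,\xi_n/(in))$ solves \eqref{eq:mode}. For $n=1$ it is trivial by
\eqref{eq:first}, since $v_1(0)=0$. For $n\ge2$ it is trivial by
\eqref{eq:higher}, since $\xi_n=0$. The negative modes vanish by
conjugation. For $n=0$, the equation $-u_0''=\xi_0$ and the boundary
conditions show that $\xi_0=0$ and that $u_0$ is constant. Multiplying
$(h^2v_0')'=k(v_0-u_0)$ by $v_0-u_0$ and integrating gives $v_0=u_0$, and
this constant is $v_0(0)=0$. Thus $(u,v,\xi)=0$.

Finally, $A_z$ is continuous in $z$, and hence so is its inverse.
\end{proof}

\subsection{Periodic solutions of the nonlinear system}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
We look for $w=1+\rho u$ and $W=1+\rho v$ with a small amplitude $\rho>0$.
Consider the equation
\begin{equation}\label{eq:fixed}
(u,v,\xi)=A_z^{-1}\bigl(0,\,-\rho G,\,2\cos t\bigr),\qquad
G=\frac{k(u-v)^2}{h^2\,[1-h+\rho(u-hv)]}.
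\end{equation}
Since
\[
\frac{(1-h)W}{w-hW}=1-\frac{w-W}{w-hW},
\]
a solution of \eqref{eq:fixed} with $\xi=0$ gives a solution of
\eqref{eq:wW}.

Let $B$ be the closed ball about $0$ in $X^2\times V$ of radius
$1+\max_D\|A_z^{-1}(0,0,2\cos t)\|$. For small $\rho\ge0$, the denominator
of $G$ is bounded away from zero on $B$. As $Y$ is a Banach algebra,
$G:B\to Y$ is then bounded and Lipschitz, uniformly in $\rho$ and $z$. So
for small $\rho$ the right side of \eqref{eq:fixed} is a uniform contraction
of $B$. Its fixed point is continuous in $(\rho,z)$, and it differs from its
value at $(0,z)$ by $O(\rho)$, uniformly on $D$.

It remains to choose $z$ so that $\xi=0$. Integrating
$(u-hv)_t-u_{xx}=\xi$ over $(0,2\pi)\times(0,L)$ gives $\xi_0=0$. Thus we
only need a zero of $\zeta(\rho,z):=\xi_1/i$. At $\rho=0$, the triple
$(u_1,v_1,\zeta)$ solves \eqref{eq:mode} with $n=1$ and $v_1(0)=1$. Hence
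$|z-c_z\zeta(0,z)|<\frac14$ by \eqref{eq:first}. For every small $\rho>0$,
the continuous map
\[
z\longmapsto z-c_z\zeta(\rho,z)
\]
therefore sends $D$ into $D$. By Brouwer's theorem it has a fixed point, and
there $\zeta(\rho,z)=0$.

The resulting $w,W\in X$ are within $O(\rho)$ of $1$. For small $\rho$,
\eqref{eq:variables} thus defines a strictly positive, $2\pi$-periodic
classical solution. Since $v_1(0)=1$, the function $I(\cdot,0)$ is
nonconstant and has no smaller period.
\end{proof}

\section{Construction of a critical family}\label{sec:construction}

\begin{proposition}\label{prop:family}
For every sufficiently large $L$ there is $q_0>1$ such that a critical
family exists for each $q\ge q_0$.
\end{proposition}

We choose $L$ first, then a small number $\delta>0$, and then $q$.

\subsection{A sextic polynomial and the heat resolvent}

For $f\in C([0,L];\C)$, let $R_nf$ be the unique solution of
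$in(y-f)=y''$ with $y'(0)=y'(L)=0$. The equation for $\phi$ in
\eqref{eq:mode} then says that
\begin{equation}\label{eq:phi}
\phi=\zeta+R_n(h\psi).
\end{equation}
If $\tilde f$ is the even $2L$-periodic extension of $f$, then
\begin{equation}\label{eq:kernel}
R_nf(x)=\frac\sigma2\int_\R e^{-\sigma|s|}\tilde f(x-s)\,ds,\qquad
\sigma=(1+i)\sqrt{n/2},\quad \sigma^2=in.
\end{equation}
The kernel has integral $1$ and $L^1$ norm $|\sigma|/\Rea\sigma=\sqrt2$.
Hence, for every $n\ge1$,
\begin{equation}\label{eq:Rbounds}
R_n1=1,\qquad \|R_nf\|_\infty\le\sqrt2\,\|f\|_\infty,\qquad
\operatorname{Lip}(R_nf)\le\sqrt2\operatorname{Lip}(f).
\end{equation}

For $z\in D$, set
\[
P_z(x)=1+\Rea z+(1-\Ima z)\frac{x^2}{2!}+\frac{x^4}{4!}+\frac{x^6}{6!}.
\]
On $[0,\infty)$ this polynomial is increasing, convex and at least
$\frac12$. Fix any $L$ so large that
\[
\int_L^\infty e^{-s/\sqrt2}P_z(s)\,ds\le\frac18\qquad\text{for all }z\in D.
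\]

\begin{lemma}\label{lem:symbol}
The numbers $\Delta_n=(R_nP_z)(0)$ satisfy
\[
|\Delta_1-z|\le\tfrac18,\qquad \Rea\Delta_n\ge\tfrac18\quad(n\ge2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kernel},
$\Delta_n=\sigma\int_0^\infty e^{-\sigma s}\tilde P_z(s)\,ds$. Replacing
$\tilde P_z$ by $P_z$ gives
\[
\sigma\int_0^\infty e^{-\sigma s}P_z(s)\,ds
=1+\Rea z+\frac{1-\Ima z}{in}+\frac1{(in)^2}+\frac1{(in)^3}.
\]
For $n=1$ this equals $z$. For $n\ge2$ its real part is
$1+\Rea z-n^{-2}\ge\frac14$. We have $\tilde P_z=P_z$ on $[0,L]$ and
$0<\tilde P_z\le P_z$ on $[L,\infty)$. So the replacement changes the value
by at most
\[
\sqrt n\int_L^\infty e^{-s\sqrt{n/2}}P_z(s)\,ds
=\int_{L\sqrt n}^\infty e^{-s/\sqrt2}P_z\Bigl(\frac s{\sqrt n}\Bigr)ds
\le\frac18.\qedhere
\]
\end{proof}

\subsection{The profile and the coefficients}

Define
\begin{equation}\label{eq:family}
\begin{gathered}
c_z=P_z(L),\qquad g=1-\frac{P_z}{c_z},\\
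h=\sqrt{g^2+\delta^4},\qquad
k=e^{-x/\delta}+\frac{\delta^4(g')^2}{h^2(1-h)}.
\end{gathered}
\end{equation}
From now on, $C$ and the constants in $O(\cdot)$ depend only on $L$. In
particular, they are independent of $z$, $n$, $q$ and small $\delta$.
Integrals without limits are over $(0,L)$.

The function $g$ is decreasing and concave on $[0,L]$, with $g'(0)=0$,
$g(L)=0$ and $1-g\ge1/(2c_z)$. Also $hh'=gg'$. Consequently, for small
$\delta$,
\begin{equation}\label{eq:h}
h'\le0,\qquad h'(0)=h'(L)=0,\qquad 0\le h-g\le\delta^2,\qquad
1-h\ge\frac1{4c_z}.
\end{equation}
Thus $h$ and $k$ are positive and smooth in $(z,x)$. Differentiating
$hh'=gg'$ gives $hh''=gg''+\delta^4(g')^2/h^2$, and so
\[
k(1-h)-hh''=(1-h)e^{-x/\delta}-gg''>0.
\]
By \eqref{eq:rates}, this is the inequality $\beta>\gamma$. Since $h$ and
$k$ do not depend on $q$, \eqref{eq:rates} also shows that, for fixed
$\delta$, we have $\gamma/q\to\infty$ as $q\to\infty$, uniformly on
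$D\times[0,L]$. We can therefore choose $q_0=q_0(\delta)\ge\delta^{-2}$ so
that all the pairs $(h_z,k_z)$ are admissible for $q\ge q_0$. We assume
$q\ge q_0$ from now on.

The second term of $k$ has little mass. Indeed, the substitution $s=g(x)$
gives
\[
\int\frac{\delta^4(g')^2}{h^2(1-h)}\,dx
\le C\int_0^\infty\frac{\delta^4\,ds}{s^2+\delta^4}=O(\delta^2).
\]
Hence $k/\delta$ is close to a unit mass at the origin:
\begin{equation}\label{eq:k}
\frac1\delta\int k\,dx=1+O(\delta),\qquad
\frac1\delta\int xk\,dx=O(\delta).
\end{equation}

\subsection{Why the infected component is governed by its value at the origin}

\begin{lemma}\label{lem:follow}
Let $n\ge1$. Every nontrivial solution of \eqref{eq:mode} has
$\phi\not\equiv0$. If it is normalized by $\|\phi\|_\infty=1$, then
$\|\psi\|_\infty\le1$ and, uniformly for $x\in[0,L]$,
\begin{gather}
\Rea\int k(\phi-\psi)\overline\psi\,dx=\int h^2|\psi'|^2\,dx,
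\label{eq:energy}\\
\phi(x)=\zeta+\psi(0)\,R_ng(x)+O(\sqrt\delta),\label{eq:follow}\\
|\phi(x)-\phi(0)|+|\psi(x)-\psi(0)|\le C(x+\sqrt\delta).\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
Multiply the second equation of \eqref{eq:mode} by $\overline\psi$ and take
real parts. The term containing $n$ and $q$ drops out, leaving
\begin{equation}\label{eq:pointwise}
h^2|\psi'|^2-\tfrac12\bigl(h^2(|\psi|^2)'\bigr)'
=k\Rea\bigl[(\phi-\psi)\overline\psi\bigr].
\end{equation}
At a maximum point of $|\psi|^2$ we have $(|\psi|^2)'=0$ and
$(|\psi|^2)''\le0$; at an endpoint this follows from the Neumann condition.
The left side of \eqref{eq:pointwise} is nonnegative there, so
$\|\psi\|_\infty\le\|\phi\|_\infty$. In particular, $\phi\equiv0$ would
force $\psi\equiv0$ and $\zeta=0$. Normalize $\|\phi\|_\infty=1$.

Integrating \eqref{eq:pointwise} gives \eqref{eq:energy}, and hence
$\int h^2|\psi'|^2\,dx\le\int k\,dx\le C\delta$. Because $h$ is
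nonincreasing, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:monotone}
h(x)\,|\psi(x)-\psi(0)|\le\int_0^xh|\psi'|\,ds\le C\sqrt\delta.
\end{equation}
By \eqref{eq:h}, it follows that $h\psi=\psi(0)g+O(\sqrt\delta)$. Inserting
this in \eqref{eq:phi} and using \eqref{eq:Rbounds} proves
\eqref{eq:follow}.

The bound \eqref{eq:osc} for $\phi$ follows from \eqref{eq:follow}, since
$\operatorname{Lip}(R_ng)\le C$. For $\psi$, it follows on $[0,L/2]$ from
\eqref{eq:monotone}, since $h\ge g(L/2)\ge1/C$ there, and on $[L/2,L]$ from
$|\psi|\le1$.
\end{proof}

\subsection{The first harmonic and the higher harmonics}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:family}]
We verify \eqref{eq:first} and \eqref{eq:higher} for the family
\eqref{eq:family}, when $\delta$ is small in terms of $L$ alone. Take a
nontrivial solution of \eqref{eq:mode}, normalized by $\|\phi\|_\infty=1$,
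and put
\[
a=\psi(0),\qquad b=\phi(0)-\psi(0).
\]
Since $R_ng(0)=1-\Delta_n/c_z$ and $\|R_ng\|_\infty\le\sqrt2$, estimate
\eqref{eq:follow} gives
\begin{equation}\label{eq:scalar}
c_zb=c_z\zeta-a\Delta_n+O(\sqrt\delta),\qquad
1\le|\zeta|+\sqrt2\,|a|+O(\sqrt\delta).
\end{equation}
By \eqref{eq:k} and \eqref{eq:osc},
\begin{equation}\label{eq:averages}
\begin{aligned}
\frac1\delta\int k(\phi-\psi)\,dx&=b+O(\sqrt\delta),\\
\frac1\delta\int k(\phi-\psi)\overline\psi\,dx&=b\overline a+O(\sqrt\delta).
\end{aligned}
\end{equation}

Let $n=1$. Integrating the second equation of \eqref{eq:mode} gives
\[
\Bigl|\int k(\phi-\psi)\,dx\Bigr|
=\frac1q\Bigl|\int h^2\psi\,dx\Bigr|\le L\delta^2.
\]
Thus $b=O(\sqrt\delta)$ by \eqref{eq:averages}, and
$c_z\zeta=a\Delta_1+O(\sqrt\delta)$ by \eqref{eq:scalar}. As
$|\Delta_1|\le\frac58$ and $c_z\ge\frac12$, the inequality in
\eqref{eq:scalar} gives $1\le(\frac54+\sqrt2)|a|+O(\sqrt\delta)$. So
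$|a|\ge\frac13$ for small $\delta$. By Lemma~\ref{lem:symbol},
\[
|c_z\zeta-za|\le\tfrac18|a|+O(\sqrt\delta)<\tfrac14|a|
\]
for small $\delta$. This is \eqref{eq:first}.

Let $n\ge2$, and suppose that $\zeta=0$. Then $|a|\ge\frac12$ for small
$\delta$, by \eqref{eq:scalar}. Combining \eqref{eq:energy},
\eqref{eq:averages}, \eqref{eq:scalar} and Lemma~\ref{lem:symbol}, we obtain
\[
0\le\frac{c_z}\delta\int h^2|\psi'|^2\,dx
=-|a|^2\Rea\Delta_n+O(\sqrt\delta)\le-\frac1{32}+O(\sqrt\delta).
\]
The error is uniform in $n$, so one small $\delta$ makes this impossible for
all $n\ge2$. This proves \eqref{eq:higher}.
\end{proof}

\subsection{Arbitrary interval, diffusion rate and mass}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:family}, Theorem~\ref{thm:periodic} and
Lemma~\ref{lem:variables} provide $L$, $q>1$ and smooth rates
$\beta>\gamma>0$ on $[0,L]$ with two properties. The system with diffusion
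rates $(1,q)$ has exactly one endemic equilibrium of each mass, and it has a
strictly positive nonstationary periodic classical solution.

Given $\ell$ and $d_S$, put $\theta=d_SL^2/\ell^2$. The map
$(S,I)\mapsto(S,I)(\theta t,Lx/\ell)$ is a bijection from the solutions of
that system to the solutions of \eqref{eq:model} on $(0,\ell)$ with
diffusion rates $d_S$ and $d_I=qd_S$, transmission rate
$\theta\beta(Lx/\ell)$ and recovery rate $\theta\gamma(Lx/\ell)$. It
multiplies all masses by $\ell/L$, so both properties persist. Finally,
every positive multiple of a solution of \eqref{eq:model} is again a
solution. The same coefficients therefore admit a periodic solution of every
mass $M>0$.
\end{proof}

\begin{remark}
The rates given by \eqref{eq:rates} and \eqref{eq:family} are real-analytic.
The solution has minimal period exactly $2\pi\ell^2/(d_SL^2)$. Thus one may
prescribe any sufficiently small period, and then any sufficiently large
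$d_I$, with rates that depend on these choices.
\end{remark}

\section*{Declaration of AI use}

This paper, including its proofs, was produced by an AI system (Claude). No
step relies on machine computation.

\end{document}
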